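\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Hessian operators, overdetermined problems, and the torsion function:\\ an elementary proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\it Key words and phrases.} Overdetermined problems, $k$-Hessian equation, torsion function, $P$-function, Harnack's inequality, stability.

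\noindent{\it 2020 Mathematics Subject Classification.} 35N25, 35B35, 35J60, 35B50.}

\begin{abstract}
Gavitone, Masiello, Paoli, and Poggesi gave a quantitative form of Serrin's symmetry theorem for all the $k$-Hessian operators. We prove their estimate by a short argument that needs no bound on the second derivatives of the solution and no Sobolev--Poincar\'e or interpolation inequality. One integration by parts transfers the information on the $P$-function from the Hessian equation to the classical torsion problem. The estimate then follows from Harnack's inequality for one nonnegative harmonic function in one ball. The constant depends on the same parameters as before, and the logarithmic factor in dimension three disappears.
\end{abstract}

\section{Introduction}

\subsection{Serrin's problem for Hessian operators}

Let $\Om\subset\RR^n$ be a smooth bounded domain and let $v$ be its torsion function, normalized by
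\begin{equation}\label{torsion}
\Delta v=n\quad\text{in }\Om,\qquad v=0\quad\text{on }\pa\Om .
\end{equation}
A theorem of Serrin \cite{Se} says that $|\na v|$ is constant on $\pa\Om$ only when $\Om$ is a ball. Serrin argued by moving planes. Weinberger \cite{We} found a second proof, in which the maximum principle for the $P$-function $|\na v|^2/2-v$ is played against the Poho\v zaev identity.

Brandolini, Nitsch, Salani, and Trombetti \cite{BNST1} obtained the same symmetry for
\begin{equation}\label{hessian}
S_k(D^2u)=\binom nk\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om,
\end{equation}
where $1\le k\le n$ and $S_k(D^2u)$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. When $k$ is even, the opposite of a solution is again a solution. As usual, \emph{the solution} of \eqref{hessian} means the $k$-convex one; it is enough for us to assume that $u$ is negative somewhere.

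The stability problem asks how close $\Om$ is to a ball when $|\na u|$ is nearly constant on $\pa\Om$. For $k=1$ it has been studied by moving planes \cite{ABR,CMV} and by integral identities \cite{BNST2,MP1,MP2,MP4}, and the case $k=n$ is treated in \cite{BNST3}. A related operator is considered, under stronger a priori bounds, in \cite{HJZ}. An estimate for the whole range $1\le k\le n$ is due to Gavitone, Masiello, Paoli, and Poggesi \cite[Theorem 1.1]{GMPP}. Our purpose is to give a simpler proof of it, in the following form. We write $d_\Om$ for the diameter of $\Om$ and $r_i$ for the radius of its uniform interior sphere condition.

\begin{theorem}\label{main}
Let $n\ge2$, $1\le k\le n$, and let $\Om\subset\RR^n$ be a bounded connected open set of class $C^2$. Suppose that $u\in C^2(\ol\Om)$ is the solution of \eqref{hessian} and that it attains its minimum at $z$. Denote by $R$ the mean value of $|\na u|$ on $\pa\Om$, and put
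\[
\de:=\big\||\na u|-R\big\|_{L^\infty(\pa\Om)},\qquad
\rho_e:=\max_{x\in\pa\Om}|x-z|,\qquad \rho_i:=\min_{x\in\pa\Om}|x-z| .
\]
Then
\begin{equation}\label{estimate}
\rho_e-\rho_i\le C\begin{cases}\de^{1/2}&\text{if } n=2,3,\\ \de^{\frac1{n-1}}&\text{if } n\ge4,\end{cases}
\end{equation}
with a constant $C$ that can be computed from $n$, $r_i$, and $d_\Om$ alone.
\end{theorem}

For $n\ne3$ this is exactly the statement of \cite{GMPP}. For $n=3$ the bound given there is $C\de^{1/2}\log(1/\de^{1/2})$, to be read for small $\de$, so \eqref{estimate} is slightly stronger. The case $\de=0$ is the symmetry theorem, which we do not assume.

\subsection{The method and its relation to earlier work}

The proof in \cite{GMPP} follows the scheme of Magnanini and Poggesi \cite{MP1,MP2,MP4}. An integral identity and quantitative ellipticity bounds for the linearized operator give a weighted $L^2$ estimate of $D^2u-I$. This is turned into \eqref{estimate} by means of a weighted Sobolev--Poincar\'e inequality on John domains, a mean value theorem for operators with variable coefficients, and an interpolation inequality.

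None of these tools is used here. With $M=\max_{\pa\Om}|\na u|$, our proof rests on two observations about the function $Q_v=M^2+2v-|\na v|^2$, where $v$ solves \eqref{torsion}.
\begin{itemize}
\item[(a)] Although $\de$ is defined through $u$, we have $Q_v\ge0$ and $\int_\Om Q_v\,dx\le C\de$. From this point on, only the Laplacian is involved.
\item[(b)] If the origin is a minimum point of $v$, then $\Phi=Q_v+|\na v-x|^2$ is nonnegative and harmonic, and $\Phi(0)\le C\de$. Moreover $\Phi/|x|^2$ is the radial derivative of $(|x|^2-M^2-2v)/|x|$. So Harnack's inequality can be integrated along rays, and this locates $\pa\Om$.
\end{itemize}

Several ingredients are known, and we reprove them for completeness. The maximum principle for the $P$-function of \eqref{hessian} is \cite[Theorem 3.1]{GMPP}. Lemma \ref{poho} is a quantitative version of the computation behind the symmetry proofs in \cite{BNST1} and \cite[Theorem 3.3]{GMPP}, and the Poho\v zaev identity in it comes from \cite{Ts,BNST1}. Integrating a $P$-function bound along a segment is a classical way to estimate the distance to the boundary; see \cite{Sp,MP3}. The comparison $u\le v$ is standard (see, e.g., \cite[Proposition 2.1]{MPS}), and so is the use of the harmonic function $\langle x,\na v\rangle-2v$ in this subject (cf.\ \cite{We,PS}). Lemma \ref{geom}(i) is \cite[Lemma 3.1]{MP1}. To our knowledge, the reduction (a) and the argument (b) are new.

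\subsection{Organization of the paper}

Section \ref{prelim} lists the classical facts that we need. In Section \ref{stab} we first treat the two $P$-functions, then establish (a), and finally prove Theorem \ref{main}. The Appendix contains two elementary consequences of the interior sphere condition.

\section{Notation and preliminaries}\label{prelim}

From now on $\Om$ and $u$ are as in Theorem \ref{main}. We denote by $\nu$ the outward unit normal and by $\de_{\pa\Om}$ the distance to $\pa\Om$, and we write $B_r$ for the ball $B_r(0)$. The interior sphere condition means that each point of $\pa\Om$ lies on the boundary of a ball of radius $r_i$ contained in $\Om$.

\subsection{Elementary symmetric functions}

For a symmetric $n\times n$ matrix $A=(a_{pq})$ and $1\le j\le n$, let
\[
\sigma_j(A):=\binom nj^{-1}S_j(A),\qquad
T_j(A):=\binom{n-1}{j-1}^{-1}\Big(\frac{\pa S_j}{\pa a_{pq}}(A)\Big)_{p,q},
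\]
and let $\sigma_0=1$, $\sigma_{n+1}=0$. Diagonalizing $A$, one finds
\begin{equation}\label{traces}
\tr(T_jA)=n\sigma_j,\qquad \tr(T_jA^2)=\frac nj\big(n\sigma_1\sigma_j-(n-j)\sigma_{j+1}\big).
\end{equation}
We use the following facts \cite{CNS,Wa}. The cone $\Gamma_k=\{S_1>0,\dots,S_k>0\}$ is a connected component of $\{S_k>0\}$. On $\Gamma_k$ the matrices $T_1,\dots,T_k$ are positive definite, and the inequalities of Maclaurin and Newton hold:
$\sigma_1\ge\sigma_2^{1/2}\ge\dots\ge\sigma_k^{1/k}$ and $\sigma_{k-1}\sigma_{k+1}\le\sigma_k^2$. In particular,
\begin{equation}\label{newton}
A\in\Gamma_k,\ \ \sigma_k=1\qquad\Longrightarrow\qquad \sigma_j\ge1\ \text{ for } j\le k,\quad \sigma_{k+1}\le1 .
\end{equation}

\subsection{Mean curvatures and Hessian operators}

Let $H_j=\binom{n-1}{j}^{-1}S_j(\kappa_1,\dots,\kappa_{n-1})$, where the $\kappa_l$ are the principal curvatures of $\pa\Om$, and let $H_0=1$. Minkowski's formula \cite{Hs} reads
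\begin{equation}\label{mink}
\int_{\pa\Om}H_j\langle x,\nu\rangle\dH=\int_{\pa\Om}H_{j-1}\dH,\qquad 1\le j\le n-1 .
\end{equation}

Since $u(z)<0$, the point $z$ is interior. Thus $D^2u(z)\ge0$, and $S_k>0$ gives $D^2u(z)\in\Gamma_k$. By connectedness, $D^2u\in\Gamma_k$ on all of $\ol\Om$. The equation is therefore elliptic at $u$, so that $u\in C^\infty(\Om)$ \cite[Lemma 17.16]{GT}. Below, $\sigma_j$ and $T_j$ are evaluated at $D^2u$. By \eqref{newton} we have $\Delta u\ge n$, and hence $u<0$ in $\Om$.

The rows of $T_j$ are divergence free \cite{Re}. We set
\[
Lf:=\tr(T_kD^2f)=\dv(T_k\na f).
\]
Then $Lu=n$ by \eqref{traces}, and differentiating \eqref{hessian} gives $L(\pa_lu)=0$ for every $l$.

On $\pa\Om$ we have $\na u=|\na u|\nu$, and the tangential block of $D^2u$ has eigenvalues $|\na u|\kappa_l$. Since $S_j$ is the sum of the principal minors of order $j$, it follows that
\begin{equation}\label{normal}
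\langle T_j\nu,\nu\rangle=H_{j-1}|\na u|^{j-1}\quad\text{on }\pa\Om .
\end{equation}
Hence $H_0,\dots,H_{k-1}$ are positive. Integrating $\dv(T_j\na u)=n\sigma_j$ and using \eqref{newton}, we get
\begin{equation}\label{flux}
\int_{\pa\Om}H_{j-1}|\na u|^j\dH\ge n|\Om|\quad\text{for }1\le j\le k,\quad\text{with equality for }j=k .
\end{equation}
Here and below, the divergence theorem is applied to fields in $C(\ol\Om)\cap C^1(\Om)$ with bounded divergence.

\subsection{The torsion function}

The solution $v$ of \eqref{torsion} belongs to $C^1(\ol\Om)\cap C^\infty(\Om)$ \cite[Theorem 8.34]{GT}. From $\Delta u\ge\Delta v$ and the maximum principle,
\begin{equation}\label{compare}
u\le v\le0\quad\text{in }\ol\Om,\qquad\text{and so}\qquad |\na v|\le|\na u|\le M:=\max_{\pa\Om}|\na u|\quad\text{on }\pa\Om .
\end{equation}
Comparison with the torsion functions of a ball of radius $r_i$ inside $\Om$ and of a ball of radius $d_\Om$ containing $\Om$ gives
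\begin{equation}\label{size}
r_i^2\le-2\min_{\ol\Om}v\le d_\Om^2 .
\end{equation}

\section{Stability for the overdetermined problem}\label{stab}

\subsection{The two \texorpdfstring{$P$}{P}-functions}

For $w=u$ and $w=v$, and with the same number $M$ in both cases, we define
\[
Q_w:=M^2+2w-|\na w|^2 .
\]

\begin{lemma}\label{pfun}
Let $w\in\{u,v\}$. Then $Q_w\ge0$ in $\ol\Om$, and
\begin{equation}\label{dist}
\de_{\pa\Om}(x)\ge M-\sqrt{M^2+2w(x)}\qquad\text{for every }x\in\Om .
\end{equation}
\end{lemma}

\begin{proof}
Using $Lu=n$ and $L(\pa_lu)=0$, and then \eqref{traces} and \eqref{newton}, we find
\[
\tfrac12LQ_u=n-\tr\big(T_k(D^2u)^2\big)=n-\frac nk\big(n\sigma_1-(n-k)\sigma_{k+1}\big)\le0 .
\]
Similarly, $\frac12\Delta Q_v=n-|D^2v|^2\le0$. Both $Q_u$ and $Q_v$ are nonnegative on $\pa\Om$ by \eqref{compare}, hence in $\ol\Om$ by the weak maximum principle.

Consequently, for $\eta>0$ the gradient of $\sqrt{M^2+2w+\eta}$ has length at most $1$. Integrating on the segment from $x$ to a nearest boundary point, and letting $\eta\to0$, we obtain \eqref{dist}.
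\end{proof}

In particular $M^2\ge-2\min v$, so that $M\ge r_i$ by \eqref{size}.

\subsection{Reduction to the Laplacian}

The deviation $\de$ enters the proof only through the number
\[
E:=M^2|\Om|-(n+2)\int_\Om(-u)\,dx .
\]

\begin{lemma}\label{poho}
If $\de\le r_i/4$, then $E\le(k+1)2^{k+1}d_\Om|\Om|\,\de$.
\end{lemma}

\begin{proof}
Place the origin in $\Om$. The function $\phi=\langle x,\na u\rangle-2u$ satisfies $L\phi=0$, so $\dv(\phi\,T_k\na u-u\,T_k\na\phi)=n\phi$. Also $\int_\Om\phi\,dx=(n+2)\int_\Om(-u)\,dx$. By \eqref{normal} we arrive at the Poho\v zaev identity
\begin{equation}\label{pohoid}
n(n+2)\int_\Om(-u)\,dx=\int_{\pa\Om}H_{k-1}|\na u|^{k+1}\langle x,\nu\rangle\dH .
\end{equation}
On $\pa\Om$ we have $M\ge|\na u|\ge M-2\de\ge M/2$, and therefore
\[
0\le M^{k+1}-|\na u|^{k+1}\le2(k+1)M^k\de\le(k+1)2^{k+1}\de\,|\na u|^k .
\]
By \eqref{flux} with $j=k$, replacing $|\na u|$ with $M$ changes the right-hand side of \eqref{pohoid} by at most $(k+1)2^{k+1}\de\,d_\Om\,n|\Om|$. It remains to check that
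\[
M^{k-1}\int_{\pa\Om}H_{k-1}\langle x,\nu\rangle\dH\ge n|\Om| .
\]
For $k=1$ this is an equality, by the divergence theorem. For $k\ge2$, \eqref{mink} shows that the left-hand side equals $\int_{\pa\Om}H_{k-2}M^{k-1}\dH$, which is at least $n|\Om|$ by \eqref{flux} with $j=k-1$.
\end{proof}

The next inequality takes us from $u$ to $v$.

\begin{prop}\label{transfer}
We have
\begin{equation}\label{key}
\int_\Om Q_v\,dx=M^2|\Om|-(n+2)\int_\Om(-v)\,dx\le3E .
\end{equation}
\end{prop}

\begin{proof}
The equality follows from $\int_\Om|\na v|^2dx=n\int_\Om(-v)\,dx$. The same integration by parts for $u$ gives
\[
0\le\int_\Om Q_u\,dx=E-\int_\Om(-u)(\Delta u-n)\,dx .
\]
Since $0\le-v\le-u$ and $\Delta u\ge n$, Green's formula now yields
\[
n\int_\Om(v-u)\,dx=\int_\Om(v-u)\Delta v\,dx=\int_\Om(-v)(\Delta u-n)\,dx\le E .
\]
Hence $\int_\Om Q_v\,dx=E+(n+2)\int_\Om(v-u)\,dx\le(2+2/n)E\le3E$.
\end{proof}

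\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The letters $C$, $C_1$, $t_0$ denote positive constants that depend only on $n$, $r_i$, $d_\Om$, and $C$ may vary from one occurrence to the next. Let $N:=\max\{n,3\}$. It suffices to show that
\[
\rho_e-\rho_i\le Ct\qquad\text{whenever }t>0\text{ and }\de\le t^{N-1}.
\]
Since $\rho_e-\rho_i\le d_\Om$, we may suppose that $t\le t_0$, with $t_0\le\min\{1,r_i/4\}$ as small as we need. Then $\de\le t^2\le r_i/4$, and Lemma \ref{poho} and Proposition \ref{transfer} give
\begin{equation}\label{small}
\int_\Om Q_v\,dx\le C|\Om|\,\de .
\end{equation}
Together with the equality in \eqref{key} and with \eqref{size}, this also shows that $M\le C$.

\medskip
\noindent{\bf Step 1 (The inner balls).}
Move the origin to a minimum point of $v$, and set
\[
\mu:=\sqrt{M^2+2v(0)},\qquad\rho:=M-\mu .
\]
We have $u(z)\le u(0)\le v(0)$. So \eqref{dist}, applied to $v$ at $0$ and to $u$ at $z$, gives
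\begin{equation}\label{inner}
B_\rho\subset\Om\qquad\text{and}\qquad B_\rho(z)\subset\Om .
\end{equation}
By \eqref{size}, $\rho=-2v(0)/(M+\mu)\ge r_i^2/(2M)$. Thus $1/C\le\rho\le d_\Om$, and we may assume that $t<\rho/2$.

\medskip
\noindent{\bf Step 2 (A nonnegative harmonic function).}
The field $X:=\na v-x$ has harmonic components and vanishes at $0$. Consider
\[
\Phi:=Q_v+|X|^2=M^2+2v-2\langle x,\na v\rangle+|x|^2 .
\]
The first expression shows that $\Phi\ge|X|^2$ and $\Phi(0)=\mu^2$. The second shows that $\Delta\Phi=2n-4n+2n=0$. Harnack's inequality in a ball, in the form given by Poisson's formula, yields
\begin{equation}\label{harnack}
|X(x)|^2\le\Phi(x)\le2\mu^2\Big(1-\frac{|x|}{\rho}\Big)^{1-n}\qquad\text{for }x\in B_\rho .
\end{equation}
In particular $|X|\le2^{n/2}\mu$ in $B_{\rho/2}$. By the interior gradient estimate for harmonic functions and $X(0)=0$, we get $|X(x)|\le C(n)\mu|x|/\rho$ in $B_{\rho/4}$. Hence $|X|^2\le\mu^2/2$ in $B':=B_{\theta\rho}$, for some $\theta\in(0,1/4)$ depending only on $n$. Since $Q_v\ge0$, the mean value property of $\Phi$ gives
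\[
\int_\Om Q_v\,dx\ge\int_{B'}\big(\Phi-|X|^2\big)\,dx\ge\frac{\mu^2}{2}\,|B'| .
\]
Comparing with \eqref{small}, and using $|\Om|\le C|B'|$, we conclude that
\begin{equation}\label{mu}
\mu^2\le C\de,\qquad\text{and so}\qquad\mu\le Ct .
\end{equation}

\medskip
\noindent{\bf Step 3 (Integration along rays).}
Fix a unit vector $e$ and, for $0<r<\rho$, let
\[
g(r):=\frac{r^2-M^2-2v(re)}{r}.
\]
Differentiating, and then using \eqref{harnack}, \eqref{mu}, and $N\ge n$, we find
\[
g'(r)=\frac{\Phi(re)}{r^2}\le\frac{C\de}{r^2(\rho-r)^{N-1}} .
\]
Moreover $g(t)\le t$, because $M^2+2v\ge0$. We integrate over $[t,\rho-t]$, splitting the interval at $\rho/2$. As $N\ge3$ and $\de\le t^{N-1}$, we obtain
\[
g(\rho-t)\le t+C\de\,\big(t^{-1}+t^{2-N}\big)\le Ct .
\]
Since $\rho-t=M-\mu-t$, at the point $x=(\rho-t)e$ we have
\[
-2v(x)=M^2-(\rho-t)^2+(\rho-t)\,g(\rho-t)\le2M(\mu+t)+Ct\le Ct .
\]
The direction $e$ is arbitrary, so Lemma \ref{geom}(i) gives
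\begin{equation}\label{sphere}
\de_{\pa\Om}\le C_1t\qquad\text{on }\pa B_{\rho-t} .
\end{equation}

\medskip
\noindent{\bf Step 4 (The outer ball).}
Let $s:=2C_1t$. For $t_0$ small we have $s<\min\{r_i,\rho\}$. The set $\Om_s=\{x\in\Om:\de_{\pa\Om}(x)\ge s\}$ is connected by Lemma \ref{geom}(ii). It contains $0$ by \eqref{inner}, and it does not meet $\pa B_{\rho-t}$ by \eqref{sphere}. Therefore $\Om_s\subset B_{\rho-t}$, and Lemma \ref{geom}(ii) gives $\ol\Om\subset B_{\rho+s}$. We have thus proved that
\[
B_\rho(z)\subset\Om\subset B_{\rho+s} .
\]
This forces $|z|\le s$. Hence $\rho_i\ge\rho$ and $\rho_e\le\rho+2s$, so that $\rho_e-\rho_i\le4C_1t$.
\end{proof}

\begin{remark}
The ellipticity of $L$ was used only qualitatively. This matters, because its ellipticity constants cannot be bounded in terms of $n$ and $d_\Om$ alone, as is stated in \cite[Remark 3.1]{GMPP}. Indeed, for $n=k=2$ and $\lambda\ge1$, the function $u=(\lambda^2x_1^2+x_2^2-1)/(2\lambda)$ solves \eqref{hessian} in an ellipse of diameter $2$, while $T_2$ has eigenvalues $\lambda$ and $1/\lambda$. These ellipses do not conflict with Theorem \ref{main}, since $r_i\to0$ as $\lambda\to\infty$.
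\end{remark}

\appendix
\section{Two consequences of the interior sphere condition}

\begin{lemma}\label{geom}
Let $\Om$ be as in Theorem \ref{main} and let $v$ solve \eqref{torsion}.
\begin{itemize}
\item[(i)] We have $-2v\ge r_i\,\de_{\pa\Om}$ in $\Om$.
\item[(ii)] For $0<s<r_i$, the set $\Om_s=\{x\in\Om:\de_{\pa\Om}(x)\ge s\}$ is connected, and every point of $\ol\Om$ is within distance $s$ of it.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in\ol\Om$, let $\ell=\de_{\pa\Om}(x)$, and let $y$ be a point of $\pa\Om$ nearest to $x$. Since $\pa\Om$ is $C^1$, we have $x=y-\ell\nu(y)$, and the interior ball at $y$ is $B=B_{r_i}(y-r_i\nu(y))$.

(i) If $B_r(p)\subset\Om$, the maximum principle gives $-2v\ge r^2-|\cdot-p|^2$ in $B_r(p)$. When $\ell\ge r_i$ we use the ball $B_\ell(x)$ and get $-2v(x)\ge\ell^2\ge r_i\ell$. When $0<\ell<r_i$ we use $B$ and get $-2v(x)\ge r_i^2-(r_i-\ell)^2\ge r_i\ell$.

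(ii) For $0\le r<r_i$, the closed ball of radius $r$ centered at $y-r\nu(y)$ is contained in $B\cup\{y\}$. If $\ell\le s$, the choice $r=\ell$ shows that the nearest point $y=y(x)$ is unique; by compactness it depends continuously on $x$. The choice $r=s$ shows that $y-s\nu(y)\in\Om_s$. Therefore
\[
\pi(x):=\begin{cases}y(x)-s\,\nu(y(x))&\text{if }\de_{\pa\Om}(x)\le s,\\ x&\text{if }\de_{\pa\Om}(x)\ge s,\end{cases}
\]
defines a continuous map of the connected set $\ol\Om$ onto $\Om_s$, and $|\pi(x)-x|\le s$.
\end{proof}

\end{document}
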